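\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Coloc}{\operatorname{Coloc}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\gam}{\varGamma}
\newcommand{\lto}{\longrightarrow}
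\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfc}{\mathsf c}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}

\title{Stratification beyond formality and finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The localizing subcategories of the derived category of a commutative
dg algebra $A$ are classified, assuming only the ascending chain
condition on dg ideals. If $H^*(A)$ is also noetherian, it stratifies
the derived category. For every commutative dg algebra with noetherian
cohomology, the thick subcategories of compact objects are shown to
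correspond to specialization closed subsets of $\Spec H^*(A)$. For a
compactly generated triangulated category with an action of a
noetherian ring, minimality at each prime is shown to imply the
telescope conjecture and a classification of thick subcategories, with
no finiteness condition on morphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hopkins and Neeman described the thick and the localizing subcategories
attached to a commutative noetherian ring in terms of its prime ideals;
see \cite{Ne92a}. Benson, Iyengar and Krause \cite{BIK11} turned this
into a theory for any compactly generated triangulated category $\sfT$
on which a graded-commutative noetherian ring $R$ acts. They call
$\sfT$ \emph{stratified} by $R$ if a local-global principle holds and
each of the subcategories $\gam_\fp\sfT$, for $\fp\in\Spec R$, is zero
or minimal. The localizing subcategories are then classified by
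support. Their results on thick subcategories and on the telescope
conjecture assume further that $\sfT$ is \emph{noetherian}: graded
morphisms between compact objects form finitely generated $R$-modules.
The new family of stratified categories in their paper consists of the
derived categories of \emph{formal} commutative dg algebras with
noetherian cohomology.

This paper is about these three hypotheses: formality, the noetherian
condition on $\sfT$, and the local-global principle. We start with the
first. Dg algebras are $\bbZ$-graded and may be unbounded in both
directions, and no ground field is assumed. A dg algebra is \emph{dg
noetherian} if it satisfies the ascending chain condition on dg ideals,
as happens when its underlying graded ring is noetherian. Our main
result combines Theorems~\ref{thm:generation}, \ref{thm:classification},
\ref{thm:spc} and \ref{thm:criterion}.

\begin{theorem}\label{ithm:dg}
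Let $A$ be a commutative dg algebra that is dg noetherian. The
localizing subcategories of $\sfD(A)$, and also the colocalizing ones,
are in bijection with the subsets of the Balmer spectrum of
$\sfD(A)^\sfc$. If the ring $H^*(A)$ is noetherian, then $\sfD(A)$ is
stratified by the canonical action of $H^*(A)$.
\end{theorem}

The case where the differential is zero gives the theorems on formal dg
algebras in \cite[Theorem~8.1]{BIK11} and \cite[Theorem~10.3]{BIK12}.
Theorem~\ref{ithm:dg} covers, among others, all finitely generated
Sullivan algebras, de Rham complexes of affine varieties, and
Chevalley--Eilenberg complexes of finite dimensional Lie algebras acting
on noetherian algebras. Non-formal cases were treated earlier by Shamir
\cite{Sh}, for cochains on certain spaces, and by Shaul and Williamson
\cite{SW}, for non-positive dg algebras with bounded cohomology and
$H^0(A)$ noetherian. The latter work was extended by Alonso,
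Jerem\'{\i}as and Loureiro \cite{AJL}, again for bounded non-positive dg
algebras. Such algebras are built from $H^0(A)$ by truncation, a tool
that is missing in general. We use instead the quotients of $A$ by
boundaries.

For compact objects the chain condition can be dropped. The next
statement is Corollary~\ref{cor:thick}.

\begin{theorem}\label{ithm:compact}
Let $A$ be any commutative dg algebra such that $R=H^*(A)$ is
noetherian. Support is a bijection between the thick subcategories of
$\sfD(A)^\sfc$ and the specialization closed subsets of $\Spec R$. For
all compact $C,D$ one has
\[
\supp_R\Hom^*_{\sfD(A)}(C,D)=\supp_RC\cap\supp_RD\,.
\]
\end{theorem}

Over $\bbQ$ the classification is due to Mathew \cite{Ma}, and we use
his theorem at the primes of characteristic zero. The case of zero
differential was also treated by Carlson and Iyengar \cite{CI}.

The other two hypotheses can be removed outright. The following is
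contained in Theorems~\ref{thm:lgp}, \ref{thm:telescope} and
\ref{thm:thick}.

\begin{theorem}\label{ithm:general}
Let $R$ be a graded-commutative noetherian ring and $\sfT$ a compactly
generated $R$-linear triangulated category.
\begin{enumerate}[\quad\rm(1)]
\item The local-global principle holds for $\sfT$.
\item If the telescope conjecture holds for every $\gam_\fp\sfT$, then
it holds for $\sfT$.
\item If every $\gam_\fp\sfT$ is zero or minimal, then the telescope
conjecture holds for $\sfT$, and support identifies the thick
subcategories of $\sfT^\sfc$ with the open sets of a topology on
$\supp_R\sfT$.
\end{enumerate}
\end{theorem}

Part (1) is proved in \cite{BIK11} when $\Spec R$ has finite dimension.
Stevenson \cite{St} proved a version for actions of tensor triangulated
categories with a model. Barthel, Heard and Sanders \cite{BHS} dispensed
with the model for rigidly-compactly generated tensor triangulated
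categories, and in that setting they also derived the telescope
conjecture from stratification. Krause \cite[\S4]{Kr} classifies, one
point at a time, the localizing subcategories compatible with a
fibration over a space. Part (1) is close to these results, and its role
here is to prepare for (2) and (3), which need no tensor structure.
Other locality results for the telescope conjecture are in
\cite{An,HHZ}.

One would like to know that $\sfD(A)$ is stratified as soon as $H^*(A)$
is noetherian. This is expected, even for commutative ring spectra; see
\cite{SW}. We neither prove nor disprove it. Theorem~\ref{thm:criterion}
shows that for commutative dg algebras it is equivalent to the
generation of $\sfD(A)$ by graded fields.

\section{The local-global principle}\label{sec:lgp}

In this section and the next, $R$ is a graded-commutative noetherian
ring and $\sfT$ is a compactly generated $R$-linear triangulated
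category. Ideals are homogeneous, and the notation is that of
\cite[\S2]{BIK11}.

\subsection*{Local cohomology}
Each specialization closed subset $\mcV$ of $\Spec R$ gives exact
triangles $\gam_\mcV X\to X\to L_\mcV X\to$. One sets
$\gam_\fp=\gam_{\mcV(\fp)}L_{\mathcal Z(\fp)}$, where
$\mathcal Z(\fp)=\{\fq\mid\fq\not\subseteq\fp\}$, and
$\supp_RX=\{\fp\mid\gam_\fp X\neq0\}$. The following facts are from
\cite[\S\S5--6]{BIK08}. All these functors preserve coproducts, and
$\gam_\mcV\gam_\mcW\cong\gam_{\mcV\cap\mcW}$. The support of
$\gam_\mcV X$ is $\mcV\cap\supp_RX$, and only the zero object has empty
support. An object is in $\sfT_\mcV=\gam_\mcV\sfT$, respectively in
$\gam_\fp\sfT$, exactly when its support lies in $\mcV$, respectively in
$\{\fp\}$. Moreover, by \cite[Proposition~2.11]{BIK11},
\begin{equation}\label{eq:closed}
\gam_{\mcV(\fa)}X\in\Loc(X)\quad\text{for every ideal $\fa$.}
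\end{equation}

\begin{lemma}\label{lem:union}
If $\mcV=\bigcup_{i\in I}\mcV(\fa_i)$, then $\gam_\mcV X$ is in
$\Loc(\gam_{\mcV(\fa_i)}X\mid i\in I)$ for each $X$ in $\sfT$.
\end{lemma}

\begin{proof}
Write $\gam_i=\gam_{\mcV(\fa_i)}$ and $\sfS=\Loc(\gam_iX\mid i\in I)$.
By \eqref{eq:closed}, each $\gam_j$ maps $\sfS$ to itself. Starting from
$X_0=\gam_\mcV X$, form exact triangles in $\sfT_\mcV$
\[
\coprod_{i\in I}\gam_iX_n\lto X_n\xrightarrow{\ f_n\ }X_{n+1}\lto
\]
whose first map has the counits as components. We have
$\gam_jX_0\cong\gam_jX$. Applying $\gam_j$ to the triangles shows, by
induction on $n$, that $\gam_jX_n\in\sfS$ for all $j$ and $n$. So each
$f_n$ is invertible in $\sfT/\sfS$.

The map $f_n$ annihilates the counit $\gam_jX_n\to X_n$, which $\gam_j$
inverts. Hence $\gam_j(f_n)=0$. The homotopy colimit $Y$ of the $X_n$
therefore satisfies $\gam_jY=0$ for all $j$. As its support lies in
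$\mcV$, it is zero. The quotient functor $\sfT\to\sfT/\sfS$ preserves
coproducts, so $X_0\cong Y=0$ in $\sfT/\sfS$. Thus $X_0\in\sfS$.
\end{proof}

\begin{theorem}\label{thm:lgp}
For each $X$ in $\sfT$ one has
$\Loc(X)=\Loc(\gam_\fp X\mid\fp\in\Spec R)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:union} and \eqref{eq:closed}, every localizing
subcategory is stable under all $\gam_\mcV$, hence under all $L_\mcV$
and $\gam_\fp$. This gives one inclusion.

Let $\sfS$ be the right hand side. We show by noetherian induction that
$\gam_\mcV X\in\sfS$ for every closed set $\mcV$; the case
$\mcV=\Spec R$ finishes the proof. If $\mcV$ is not irreducible, it is a
union of smaller closed sets and Lemma~\ref{lem:union} applies. If
$\mcV=\mcV(\fp)$, then $\mcW=\mcV\setminus\{\fp\}$ is such a union, so
$\gam_\mcW X\in\sfS$. Now use the exact triangle
$\gam_\mcW X\to\gam_\mcV X\to\gam_\fp X\to$.
\end{proof}

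Consequently the bijection of \cite[Theorem~1.1]{BIK11} holds for every
$\sfT$. Also, $\sfT$ is stratified as soon as each $\gam_\fp\sfT$ is
zero or minimal.

\section{Smashing and thick subcategories}\label{sec:smashing}

A localizing subcategory $\sfS$ is \emph{smashing} if $\sfS^\perp$ is
closed under coproducts and each object $X$ sits in an exact triangle
$\gam_\sfS X\to X\to L_\sfS X\to$ with $\gam_\sfS X\in\sfS$ and
$L_\sfS X\in\sfS^\perp$. The functors $\gam_\sfS$ and $L_\sfS$ then
preserve coproducts. Subcategories generated by compact objects are
smashing. The \emph{telescope conjecture} for a category asserts that
there are no others. Recall from \cite[Proposition~3.9]{BIK11} that each
$\gam_\fp\sfT$ is compactly generated.

\subsection*{The telescope conjecture}

\begin{lemma}\label{lem:restrict}
If $\sfS$ is smashing in $\sfT$, then $\gam_\sfS$ and $L_\sfS$ map
$\gam_\fp\sfT$ to itself, and $\sfS\cap\gam_\fp\sfT$ is smashing in
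$\gam_\fp\sfT$.
\end{lemma}

\begin{proof}
Both $\sfS$ and $\sfS^\perp$ are localizing, hence stable under
$\gam_\fp$ by Theorem~\ref{thm:lgp}. For $X\in\gam_\fp\sfT$, apply
$\gam_\fp$ to $\gam_\sfS X\to X\to L_\sfS X\to$. The result is a
triangle with middle term $X$ and outer terms in $\sfS\cap\gam_\fp\sfT$
and $\sfS^\perp\cap\gam_\fp\sfT$. Both claims follow.
\end{proof}

\begin{theorem}\label{thm:telescope}
If the telescope conjecture holds for $\gam_\fp\sfT$ for all $\fp$, then
it holds for $\sfT$.
\end{theorem}

\begin{proof}
Let $\sfS$ be smashing in $\sfT$, and set
\[
\sfC=\Loc(\sfS\cap\sfT^\sfc)\,,\qquad \sfU=\sfC^\perp\,,\qquad
\sfS'=\sfS\cap\sfU\,.
\]
These subcategories are localizing, and $L_\sfC$ maps $\sfS$ into
$\sfS'$. So it suffices to prove that $\sfS'=0$.

Suppose not, and choose $\fp$ maximal in $\supp_R\sfS'$. By
Theorem~\ref{thm:lgp} there is a nonzero object in
$\sfS'\cap\gam_\fp\sfT$, and $L_\sfC$ does not annihilate it. By
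Lemma~\ref{lem:restrict} and the hypothesis, $\sfS\cap\gam_\fp\sfT$ is
generated by objects compact in $\gam_\fp\sfT$. Hence one of these
objects, say $Y$, satisfies $Y'=L_\sfC Y\neq0$. Again by
Lemma~\ref{lem:restrict}, $Y'$ is in $\sfS'\cap\gam_\fp\sfT$.

We claim that $Y'$ is compact in $\sfU$. Let $W\in\sfU$. Since
$L_\sfS W\in\sfS^\perp\subseteq\sfU$, the object $\gam_\sfS W$ is in
$\sfS'$. So is $GW=\gam_{\mcV(\fp)}\gam_\sfS W$, and the maximality of
$\fp$ forces $GW\in\gam_\fp\sfT$. There are natural isomorphisms
\[
\Hom_\sfT(Y',W)\cong\Hom_\sfT(Y',\gam_\sfS W)\cong\Hom_\sfT(Y',GW)
\cong\Hom_\sfT(Y,GW)\,,
\]
because $Y'\in\sfS$, $Y'\in\sfT_{\mcV(\fp)}$, and $GW\in\sfU$,
respectively. As $G$ preserves coproducts and $Y$ is compact in
$\gam_\fp\sfT$, the claim follows.

By the localization theorem of Neeman and Thomason, the compact object
$Y'$ of $\sfU\simeq\sfT/\sfC$ satisfies
$Y'\oplus\Sigma Y'\cong L_\sfC D$ for some $D\in\sfT^\sfc$; see
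\cite[Theorem~2.1]{Ne92b} and \cite[Theorem~2.1]{Th}. Then
$\gam_\sfC D$ and $L_\sfC D$ are in $\sfS$, so $D\in\sfS\cap\sfT^\sfc$.
This gives $L_\sfC D=0$, a contradiction.
\end{proof}

\subsection*{Thick subcategories}
For $\mcW\subseteq\supp_R\sfT$ let $\overline{\mcW}$ denote its
complement in $\supp_R\sfT$, and set
$\sfT(\mcW)=\{X\mid\supp_RX\subseteq\mcW\}$.

\begin{theorem}\label{thm:thick}
Suppose that each $\gam_\fp\sfT$ is zero or minimal. Then the telescope
conjecture holds for $\sfT$, and the following conditions on
$\mcW\subseteq\supp_R\sfT$ are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\Hom_\sfT^*(X,Y)=0$ for all $X\in\sfT(\mcW)$ and
$Y\in\sfT(\overline{\mcW})$.
\item $\sfT(\mcW)$ is smashing.
\item $\mcW$ is a union of supports of compact objects.
\end{enumerate}
These subsets are the open sets of a topology on $\supp_R\sfT$, and
$\supp_R$ maps the thick subcategories of $\sfT^\sfc$ bijectively onto
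them.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:telescope}. By
Theorem~\ref{thm:lgp} and \cite[Theorem~4.2]{BIK11}, every localizing
subcategory is of the form $\sfT(\mcW)$ for a unique $\mcW$.

(1)$\implies$(2): Consider the objects $X$ that sit in a triangle
$X'\to X\to X''\to$ with $X'\in\sfT(\mcW)$ and
$X''\in\sfT(\overline{\mcW})$. By (1) they form a localizing
subcategory. It contains every $\gam_\fp\sfT$, so it is $\sfT$. It
follows that $\sfT(\mcW)^\perp=\sfT(\overline{\mcW})$, which is closed
under coproducts.

(2)$\implies$(3): This is the telescope conjecture.

(3)$\implies$(1): The subcategory $\sfT(\mcW)$ is generated by compact
objects, hence smashing. Its right orthogonal is localizing, and so
equals $\sfT(\mcW')$ for some $\mcW'$. The localization triangles show
that $\mcW'\supseteq\overline{\mcW}$.

Condition (3) is stable under unions, and holds for $\supp_R\sfT$. Let
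$\mcW_1,\mcW_2$ satisfy (1), let $X$ be supported in $\mcW_1\cap\mcW_2$,
and let $Y$ be supported in the complement of this set. Take a triangle
$Y'\to Y\to Y''\to$ with $Y'\in\sfT(\mcW_1)$ and
$Y''\in\sfT(\overline{\mcW}_1)$. Then
$\supp_RY'=\mcW_1\cap\supp_RY$ misses $\mcW_2$. So there are no nonzero
graded morphisms from $X$ to $Y'$ or to $Y''$, and $\mcW_1\cap\mcW_2$
satisfies (1).

Finally, a thick subcategory $\sfC$ of $\sfT^\sfc$ equals
$\Loc(\sfC)\cap\sfT^\sfc$, by \cite[Lemma~2.2]{Ne92b}. It is therefore
determined by its support, and the supports that occur are the sets in
(3).
\end{proof}

\begin{example}
The trace on $\supp_R\sfT$ of a specialization closed set is open in
this topology, by \cite[Proposition~2.7]{BIK11}. When $\sfT$ is
noetherian there are no other open sets, as compact objects then have
Zariski closed support; this recovers \cite[Theorem~6.1]{BIK11}. In
general there are more. The category
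$\sfD(\bbQ)\times\sfD(\mathbb F_p)$ is stratified by $\bbZ$, and the
topology on its support $\{(0),(p)\}$ is discrete.
\end{example}

\section{Noetherian differential graded algebras}\label{sec:dg}

From now on $A$ is a commutative dg algebra, meaning that its underlying
ring is graded-commutative. Elements of odd degree need not square to
zero. The derived tensor product over $A$ is written $\otimes$. Since
$A$ generates $\sfD(A)$, localizing subcategories are tensor ideals, and
colocalizing subcategories are stable under $\RHom_A(N,-)$ for all $N$.

\subsection*{Points}
A \emph{graded field} is a nonzero graded-commutative ring whose nonzero
homogeneous elements are units. A \emph{point} of $A$ is a morphism of
dg algebras $A\to k$, where $k$ is a graded field with zero
differential. Every object of $\sfD(k)$ is a direct sum of suspensions
of $k$. In particular, this applies to $k\otimes M$ and $\RHom_A(k,M)$
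for $M\in\sfD(A)$.

\begin{lemma}\label{lem:points}
For points $k$ and $l$ of $A$ the conditions
\[
k\otimes l\neq0\,,\qquad \RHom_A(k,l)\neq0\,,\qquad \Loc(k)=\Loc(l)
\]
are equivalent. They hold if $k$ and $l$ have the same kernel in $A$.
\end{lemma}

\begin{proof}
The first two are equivalent, as
$\RHom_A(k,l)\cong\RHom_l(k\otimes l,l)$. The object $k\otimes l$ is a
sum of suspensions of $k$, and also of $l$. If it is nonzero, then
$\Loc(k)=\Loc(k\otimes l)=\Loc(l)$. If it is zero, then $k\otimes-$
vanishes on $\Loc(l)$, but not on $k$, which is a summand of
$k\otimes k$. If $k$ and $l$ have the same kernel $\mathfrak z$, both
are sums of suspensions of the graded field of fractions of
$A/\mathfrak z$.
\end{proof}

Call two points \emph{equivalent} if these conditions hold, and write
$\Pt(A)$ for the set of equivalence classes. For $M\in\sfD(A)$ put
\[
\supp M=\{[k]\mid k\otimes M\neq0\}\quad\text{and}\quad
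\cosupp M=\{[k]\mid\RHom_A(k,M)\neq0\}\,.
\]
These depend only on the classes $[k]$, and
$\supp k=\cosupp k=\{[k]\}$. We say that \emph{points generate} if
$\sfD(A)$ is the localizing subcategory generated by the points of $A$.
For bounded non-positive dg algebras this is the notion studied in
\cite{AJL}.

\subsection*{Generation}
The proof below is a noetherian induction, as for commutative rings in
\cite{Ne92a}. The additional step, which disposes of the differential,
is the next lemma.

\begin{lemma}\label{lem:boundary}
Let $B$ be a commutative dg algebra that is dg noetherian, and let $f$
be a homogeneous boundary in $B$. For some $m\geq1$, the dg module $B$
is a direct summand of $B/f^mB$ in $\sfD(B)$.
\end{lemma}

\begin{proof}
As $f$ is a cycle, the annihilators $(0:f^n)$ form an ascending chain of
dg ideals. Choose an even $n\geq2$ with $(0:f^n)=(0:f^{2n})$, and set
$h=f^n$. This element is central and is a boundary. By the choice of
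$n$, multiplication by $h$ is an isomorphism of dg modules
$\Sigma^{-|h|}hB\to h^2B$. Under this isomorphism the inclusion
$h^2B\to B$ becomes the composite
\[
\Sigma^{-|h|}hB\lto\Sigma^{-|h|}B\xrightarrow{\ h\ }B\,.
\]
The last map is null-homotopic, since $h$ is a boundary. So the first
map in the exact triangle $h^2B\to B\to B/h^2B\to$ is zero, and the
second is a split monomorphism. Take $m=2n$.
\end{proof}

\begin{theorem}\label{thm:generation}
If $A$ is dg noetherian, then points generate $\sfD(A)$.
\end{theorem}

\begin{proof}
Let $\sfS$ be the localizing subcategory generated by the points, and
suppose $A\notin\sfS$. Choose a dg ideal $\fa$ maximal with the property
that $B=A/\fa$ is not in $\sfS$. For each nonzero dg ideal
$\mathfrak b$ of $B$ the quotient $B/\mathfrak b$ is in $\sfS$, and it
generates $\sfD(B/\mathfrak b)$. Hence:
\begin{equation}\label{eq:killed}
\text{every dg $B$-module annihilated by a nonzero dg ideal is in
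$\sfS$.}
\end{equation}

Suppose that $B$ contains a nonzero homogeneous boundary $f$. The dg
module $B/f^mB$ has a finite filtration with subquotients annihilated by
$fB$, so it is in $\sfS$ for each $m$. Lemma~\ref{lem:boundary} yields
$B\in\sfS$, a contradiction. Thus the differential of $B$ is zero, and
$B$ is a graded noetherian ring.

Suppose that $fg=0$ for nonzero homogeneous $f,g\in B$. Then $fB$ and
$B/fB$ are in $\sfS$ by \eqref{eq:killed}, again a contradiction. So $B$
is a graded domain. Its graded field of fractions $k$ is a point of $A$.
The module $k/B$ is torsion, so by \cite[Proposition~2.7]{BIK11} it lies
in the localizing subcategory of $\sfD(B)$ generated by the Koszul
objects $\kos Bf$ with $f\neq0$. These are suspensions of the modules
$B/fB$, which are in $\sfS$. Thus $k$ and $k/B$ are in $\sfS$, and hence
so is $B$. This contradiction ends the proof.
\end{proof}

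\begin{remark}
It follows that points generate whenever $A$ lies in the localizing
subcategory generated by a set of commutative dg $A$-algebras that are
dg noetherian. Taking $H^0(A)$ as the only such algebra covers the
bounded non-positive dg algebras of \cite{SW}.
\end{remark}

\subsection*{Classification}
The passage from generation to classification is the familiar argument
with residue fields; compare \cite{Ne92a,AJL}.

\begin{theorem}\label{thm:classification}
If points generate $\sfD(A)$, then $\supp$ is a bijection from the
localizing subcategories of $\sfD(A)$ to the subsets of $\Pt(A)$. The
same is true of $\cosupp$ and the colocalizing subcategories.
\end{theorem}

\begin{proof}
Let $M\in\sfD(A)$. Since $A$ and the points generate the same localizing
subcategory, so do $M$ and the objects $k\otimes M$. Thus
\[
\Loc(M)=\Loc(k\mid[k]\in\supp M)\,.
\]
Hence a localizing subcategory is determined by its support. A subset
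$\mcW$ of $\Pt(A)$ is the support of the localizing subcategory
$\{M\mid\supp M\subseteq\mcW\}$.

In the same way, $M$ and the objects $\RHom_A(k,M)$ generate the same
colocalizing subcategory. In $\sfD(k)$ a direct sum is a summand of the
corresponding product. So a nonzero $\RHom_A(k,M)$ generates the same
colocalizing subcategory as $k$, and
$\Coloc(M)=\Coloc(k\mid[k]\in\cosupp M)$. Conclude as before.
\end{proof}

\section{Differential graded algebras with noetherian cohomology}
\label{sec:cohomology}

We now identify $\Pt(A)$, first with the Balmer spectrum and then with
$\Spec H^*(A)$. No chain condition on $A$ is assumed in this section.

\subsection*{Compact objects}
A dg module is \emph{finite semifree} if it has a basis $e_1,\dots,e_n$
over $A$ with $d(e_j)\in\sum_{i<j}Ae_i$. Up to isomorphism, these form a
dense triangulated subcategory of $\sfD(A)^\sfc$. It contains
$C\oplus\Sigma C$ for each compact $C$, by \cite[Theorem~2.1]{Th}.

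\begin{lemma}\label{lem:ultra}
Let $(A_i)_{i\in I}$ be an increasing family of dg subalgebras of $A$,
indexed by a directed set, with union $A$. Let $k_i$ be a point of
$A_i$. Fix an ultrafilter on $I$ containing all sets
$\{j\mid j\geq i\}$. Then the degreewise ultraproduct $k$ of the $k_i$
is a point of $A$. If $C$ is a finite semifree dg module over some
$A_{i_0}$, then $k\otimes_{A_{i_0}}C$ is acyclic if and only if
$k_i\otimes_{A_{i_0}}C$ is acyclic for almost all $i$.
\end{lemma}

\begin{proof}
The ring $k$ is a graded field. Each element of $A$ lies in almost all
$A_i$, so the maps $A_i\to k_i$ define a morphism $A\to k$. As $C$ has a
finite basis $e_1,\dots,e_n$, the cohomology of $k\otimes_{A_{i_0}}C$ in
each degree is the ultraproduct of the cohomology groups of the
$k_i\otimes_{A_{i_0}}C$. Over a graded field, a cycle representing a
nonzero class can be divided by one of its nonzero coefficients. So
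acyclicity can be tested in the finitely many degrees
$|e_1|,\dots,|e_n|$, and the claim follows.
\end{proof}

The next proof uses noetherian approximation, following Thomason's
treatment of commutative rings \cite{Th}.

\begin{proposition}\label{prop:builds}
If $C,D\in\sfD(A)^\sfc$ satisfy $\supp C\subseteq\supp D$, then $C$ is
in $\Thick(D)$.
\end{proposition}

\begin{proof}
We may assume that $C$ and $D$ are finite semifree. Let $A_i$ run
through the finitely generated dg subrings of $A$ containing the matrix
entries of their differentials, and let $C_i,D_i$ be the corresponding
dg $A_i$-modules. Each ring $A_i$ is noetherian, being finite over a
finitely generated central subring.

Suppose that for every $i$ there is a point $k_i$ of $A_i$ lying in
$\supp C_i$ but not in $\supp D_i$. Lemma~\ref{lem:ultra} then gives a
point of $A$ in $\supp C$ but not in $\supp D$, which is impossible. So
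$\supp C_i\subseteq\supp D_i$ for some $i$. By
Theorems~\ref{thm:generation} and \ref{thm:classification}, $C_i$ is in
$\Loc(D_i)$. As both are compact, it is in $\Thick(D_i)$, by
\cite[Lemma~2.2]{Ne92b}. Now extend scalars to $A$.
\end{proof}

We record a computation that is used twice. Let $a\in A$ be homogeneous
and put $b=a^2$. If $|a|$ is odd, then $db=0$. If $|a|$ is even, then
$db=2a\,da$ and $2(da)^2=0$. In both cases $b$ is central and
$(db)^2=0$. Hence, for each $q\geq2$,
\begin{equation}\label{eq:power}
u_q=b^{q-1}db\ \text{ is a cycle, and }\ d(b^q)=q\,u_q\,.
\end{equation}

\subsection*{The Balmer spectrum}
For dg algebras over $\bbQ$, the next two results can also be obtained
from the work of Barthel, Hyslop and Ramzi \cite{BHR} on residue fields
and of Hyslop \cite{Hy} on the homological spectrum. The latter also
exploits Schur functors. We give direct proofs, valid over $\bbZ$.

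\begin{proposition}\label{prop:separate}
If the points $k$ and $l$ are not equivalent, then there is a compact
$C$ such that exactly one of $k\otimes C$ and $l\otimes C$ is zero.
\end{proposition}

\begin{proof}
If $k$ and $l$ have different characteristics, take $C=\kos Ap$ for a
suitable prime number $p$.

Suppose both have characteristic $p>0$. By Lemma~\ref{lem:points}, some
homogeneous $a\in A$ vanishes in exactly one of them. Let $K=A\oplus Ae$
be the commutative dg algebra with $|e|=-1$, $e^2=0$ and $de=p$. In the
notation of \eqref{eq:power}, the element $c=b^p-eu_p$ is a cycle of
even degree in $K$. Let $C$ be the cone of multiplication by $c$ on $K$;
it is compact over $A$. The complex $k\otimes K=k\oplus ke$ has zero
differential, and $c$ acts on it by the image of $a^{2p}$. So
$k\otimes C=0$ exactly when $a$ is nonzero in $k$. The same holds for
$l$.

Suppose both have characteristic zero, so that they are concentrated in
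even degrees. A semifree resolution of $k$ is a directed union of finite
semifree submodules. Since $l\otimes k=0$, the unit $A\to k$ factors
through a morphism $f\colon A\to P$ with $P$ finite semifree and
$l\otimes f=0$. On the other hand $k\otimes f\neq0$, since
$k\to k\otimes k$ is split. The passage from $P$ to the cone of $f$ thus
lowers the rank of the cohomology by one over $k$, and raises it by one
over $l$. So for one of these two modules, call it $E$, the ranks of
\[
V=H^*(k\otimes E)\quad\text{and}\quad V'=H^*(l\otimes E)
\]
differ. Let $(r|s)$ and $(r'|s')$ be their even and odd ranks. By
symmetry we may assume $r+s<r'+s'$.

In characteristic zero, the Schur functor $S_\lambda$ vanishes on a
super vector space of dimension $(r|s)$ if and only if the diagram of
$\lambda$ contains the box $(r+1,s+1)$; see \cite[Corollaire~1.9]{De}.
Let $\lambda$ be the rectangle with $r+1$ rows and $s+1$ columns. Then
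$S_\lambda V=0$ and $S_\lambda V'\neq0$. Put $n=(r+1)(s+1)$, and write
the central idempotent of $\bbQ[\mathfrak S_n]$ attached to $\lambda$ as
$w/N$, with $w\in\bbZ[\mathfrak S_n]$ and $N\geq1$. Let $C$ be the cone
of the endomorphism $N-w$ of $E^{\otimes n}$. By the K\"unneth formula,
$k\otimes C=0$ if and only if $1-w/N$ is invertible on $V^{\otimes n}$,
that is, if and only if $S_\lambda V=0$. The same holds for $l$ and
$V'$.
\end{proof}

Recall that the Balmer spectrum $\Spc\sfD(A)^\sfc$ is the set of prime
thick tensor ideals \cite{Ba05}.

\begin{theorem}\label{thm:spc}
For every commutative dg algebra $A$ the map
\[
\Pt(A)\lto\Spc\sfD(A)^\sfc\,,\qquad
[k]\longmapsto\{C\mid k\otimes C=0\}\,,
\]
is bijective.
\end{theorem}

\begin{proof}
The subcategory displayed is prime, by the K\"unneth formula. The map is
injective by Proposition~\ref{prop:separate}.

Let $\sfP$ be a prime. For each finite set $i$ of isomorphism classes of
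finite semifree modules, let $C_i$ be the tensor product of those
outside $\sfP$, and $D_i$ the direct sum of those in $\sfP$. Then $C_i$
is not in $\sfP$, hence not in $\Thick(D_i)$. By
Proposition~\ref{prop:builds} there is a point $k_i$ with
$k_i\otimes C_i\neq0$ and $k_i\otimes D_i=0$. Apply
Lemma~\ref{lem:ultra} with all $A_i=A$. The resulting point annihilates
a finite semifree module exactly when that module is in $\sfP$, so it
maps to $\sfP$.
\end{proof}

\subsection*{Noetherian cohomology}
Set $R=H^*(A)$. A point $k$ induces a ring homomorphism $R\to k$, whose
kernel we denote by $\rho[k]$. It depends only on the class of $k$: an
element of $R$ that is zero in $k$ and invertible in $l$ forces
$k\otimes l=0$. Under Theorem~\ref{thm:spc}, the map
$\rho\colon\Pt(A)\to\Spec R$ is Balmer's comparison map \cite{Ba10}.

We need the following case of a theorem of Mathew
\cite[Theorem~1.4 and the comments after it]{Ma}: \emph{for a
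commutative dg $\bbQ$-algebra with noetherian cohomology, the comparison
map is bijective.}

\begin{theorem}\label{thm:rho}
If $R=H^*(A)$ is noetherian, then $\rho\colon\Pt(A)\to\Spec R$ is
bijective, and $\rho(\supp C)=\supp_RC$ for each compact $C$.
\end{theorem}

\begin{proof}
Let $k$ and $l$ be points with $\rho[k]=\rho[l]=\fp$. Suppose first that
$\fp$ contains a prime number $p$. As $R$ is noetherian, some power
$p^N$ annihilates its $p$-power torsion. Let $a\in A$ be homogeneous and
put $q=p^{N+1}$. By \eqref{eq:power} the class of $u_q$ is $p$-power
torsion, so $p^Nu_q=dv$ for some $v$. Then $c=a^{2q}-pv$ is a cycle. In
both $k$ and $l$ it has the same image as $a^{2q}$. So $a$ vanishes in
$k$ if and only if the class of $c$ is in $\fp$, if and only if $a$
vanishes in $l$. By Lemma~\ref{lem:points}, $[k]=[l]$.

Suppose next that $\fp$ contains no prime number. Then $k$ and $l$ are
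points of $A_\bbQ=A\otimes_\bbZ\bbQ$ lying over the same prime of its
cohomology. By Mathew's theorem and Theorem~\ref{thm:spc}, they are
equivalent over $A_\bbQ$. Their derived tensor products over $A$ and
over $A_\bbQ$ agree, so $[k]=[l]$. Thus $\rho$ is injective.

Let $C$ be compact and $\fp\in\Spec R$. The $R$-module $H^*(C)$ is
finitely generated, and $\fp\in\supp_RC$ if and only if
$H^*(C)_\fp\neq0$; see \cite[Theorem~5.5]{BIK08}. Let $A_\fp$ be the
commutative dg algebra obtained by inverting the cycles of even degree
whose class is not in $\fp$. Then $H^*(A_\fp\otimes C)=H^*(C)_\fp$, and
the points of $A_\fp$ are the points $k$ of $A$ with
$\rho[k]\subseteq\fp$. This gives $\rho(\supp C)\subseteq\supp_RC$.

Conversely, suppose $H^*(C)_\fp\neq0$. By Nakayama's lemma, the compact
dg $A_\fp$-module $A_\fp\otimes(\kos C\fp)$ is nonzero. By
Proposition~\ref{prop:builds}, applied over $A_\fp$ with $D=0$, there is
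a point $k$ of $A_\fp$ with $k\otimes(\kos C\fp)\neq0$. Then
$k\otimes C\neq0$, and the generators of $\fp$ vanish in $k$. Hence
$\fp=\rho[k]$ is in $\rho(\supp C)$. The case $C=A$ shows that $\rho$ is
surjective.
\end{proof}

\begin{corollary}\label{cor:thick}
If $R=H^*(A)$ is noetherian, then $\supp_R$ is a bijection from the
thick subcategories of $\sfD(A)^\sfc$ to the specialization closed
subsets of $\Spec R$. For compact $C,D$ one has
$\supp_R\Hom^*_{\sfD(A)}(C,D)=\supp_RC\cap\supp_RD$.
\end{corollary}

\begin{proof}
Supports of compact objects are closed, and $\kos A\fa$ has support
$\mcV(\fa)$. So the map is well defined and surjective. Let $\sfC$ be
thick, and let $C$ be compact with $\supp_RC\subseteq\supp_R\sfC$. The
set $\supp_RC$ has finitely many minimal elements, so it lies in
$\supp_RD$ for a single $D\in\sfC$. Theorem~\ref{thm:rho} and
Proposition~\ref{prop:builds} give $C\in\sfC$. So the map is injective.

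The module $\Hom^*_{\sfD(A)}(C,D)$ is the cohomology of the compact
object $E=\RHom_A(C,D)$. For each point $k$ one has
$k\otimes E\cong\RHom_k(k\otimes C,k\otimes D)$. Hence
$\supp E=\supp C\cap\supp D$, and Theorem~\ref{thm:rho} applies.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose $R=H^*(A)$ is noetherian. Then $\sfD(A)$ is stratified by $R$ if
and only if points generate. In particular, it is stratified when $A$ is
dg noetherian.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rho} there is, up to equivalence, exactly one point
$k(\fp)$ over each $\fp\in\Spec R$. Its cohomology is $\fp$-local and
$\fp$-torsion, so it is a nonzero object of $\gam_\fp\sfD(A)$.

If $\sfD(A)$ is stratified, then $k(\fp)$ generates $\gam_\fp\sfD(A)$,
and points generate by the local-global principle. Conversely, suppose
that points generate. The functor $\gam_\fp$ preserves coproducts, fixes
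$k(\fp)$, and annihilates $k(\fq)$ for $\fq\neq\fp$. Hence
$\gam_\fp\sfD(A)=\Loc(k(\fp))$, which is minimal by
Theorem~\ref{thm:classification}. Together with Theorem~\ref{thm:lgp}
this gives stratification. The last assertion follows from
Theorem~\ref{thm:generation}.
\end{proof}

Stratification passes along quasi-isomorphisms of dg algebras
\cite[\S8]{BIK11}. So it is enough that $A$ have a dg noetherian model.
A formal dg algebra with noetherian cohomology has one, namely $H^*(A)$.

The following example shows that the first part of
Theorem~\ref{ithm:dg} applies in cases where cohomology does not see all
localizing subcategories.

\begin{example}
Let $k$ be a field of characteristic zero and
$A=k[x,y]\otimes_k\Lambda(e)$, with $|x|=|y|=0$, $|e|=1$, $dx=de=0$ and
$dy=xe$. This dg algebra is finitely generated, so
Theorem~\ref{ithm:dg} classifies the localizing subcategories of
$\sfD(A)$. Its cohomology $k[x]\oplus k[y]e$ is not noetherian.

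For $\lambda\in k$ let $k_\lambda$ be the point given by $x\mapsto0$ and
$y\mapsto\lambda$. All these points lie over the same prime of $H^*(A)$.
Let $K$ be obtained from $A$ by adjoining an exterior variable $\theta$
with $d\theta=x$. Then $y-\theta e-\lambda$ is a cycle in $K$. The cone
of multiplication by it is compact over $A$, and its support contains
$[k_\mu]$ only for $\mu=\lambda$. So the $k_\lambda$ generate pairwise
distinct localizing subcategories.
\end{example}

\begin{thebibliography}{99}

\bibitem{AJL} L. Alonso, A. Jerem\'{\i}as, and E. Loureiro,
\emph{Colocalizing subcategories on differentially graded algebras},
arXiv:2606.09398.

\bibitem{An} B. Antieau, \emph{A local-global principle for the
telescope conjecture}, Adv. Math. \textbf{254} (2014).

\bibitem{Ba05} P. Balmer, \emph{The spectrum of prime ideals in tensor
triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005).

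\bibitem{Ba10} P. Balmer, \emph{Spectra, spectra, spectra -- tensor
triangular spectra versus Zariski spectra of endomorphism rings},
Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{BHS} T. Barthel, D. Heard, and B. Sanders, \emph{Stratification
in tensor triangular geometry with applications to spectral Mackey
functors}, arXiv:2106.15540.

\bibitem{BHR} T. Barthel, L. Hyslop, and M. Ramzi, \emph{Geometric
points in tensor triangular geometry}, arXiv:2603.25664.

\bibitem{BIK08} D. Benson, S. B. Iyengar, and H. Krause, \emph{Local
cohomology and support for triangulated categories}, Ann. Sci. \'Ec.
Norm. Sup\'er. (4) \textbf{41} (2008).

\bibitem{BIK11} D. Benson, S. B. Iyengar, and H. Krause,
\emph{Stratifying triangulated categories}, J. Topol. \textbf{4} (2011);
arXiv:0910.0642.

\bibitem{BIK12} D. Benson, S. B. Iyengar, and H. Krause,
\emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math.
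\textbf{673} (2012).

\bibitem{CI} J. F. Carlson and S. B. Iyengar, \emph{Thick subcategories
of the bounded derived category of a finite group}, Trans. Amer. Math.
Soc. \textbf{367} (2015).

\bibitem{De} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math.
J. \textbf{2} (2002).

\bibitem{HHZ} M. Hrbek, J. Hu, and R. Zhu, \emph{Gluing compactly
generated t-structures over stalks of affine schemes}, arXiv:2101.09966.

\bibitem{Hy} L. Hyslop, \emph{A nilpotence theorem for rational rigid
2-rings of moderate growth}, arXiv:2605.24637.

\bibitem{Kr} H. Krause, \emph{Tensor triangular geometry -- Notes for an
Oberwolfach Seminar}, arXiv:2605.19983.

\bibitem{Ma} A. Mathew, \emph{Residue fields for a class of rational
$\mathbf E_\infty$-rings and applications}, J. Pure Appl. Algebra
\textbf{221} (2017); arXiv:1406.4947.

\bibitem{Ne92a} A. Neeman, \emph{The chromatic tower for $D(R)$},
Topology \textbf{31} (1992).

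\bibitem{Ne92b} A. Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er.
(4) \textbf{25} (1992).

\bibitem{Sh} S. Shamir, \emph{Stratifying derived categories of cochains
on certain spaces}, arXiv:1102.2879.

\bibitem{SW} L. Shaul and J. Williamson, \emph{Lifting
(co)stratifications between tensor triangulated categories},
arXiv:2012.05190.

\bibitem{St} G. Stevenson, \emph{Support theory via actions of tensor
triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013).

\bibitem{Th} R. W. Thomason, \emph{The classification of triangulated
subcategories}, Compositio Math. \textbf{105} (1997).

\end{thebibliography}
\end{document}
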